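# Recognising bipartiteness from induced subgraphs of about half the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-deck of a graph is the multiset of its unlabelled $k$-vertex induced subgraphs. We prove that the least $k$ for which the $k$-deck determines whether an $n$-vertex graph is bipartite is $(1/2+o(1))n$. This asymptotically settles a problem of Groenland, Johnston, Scott and Tan. The best previous upper bound was $n-2$. We also lower the best bound for recognising connectedness from about $0.893n$ to $0.66n$.

## 1. Introduction

Graphs are finite and simple. By Kelly's lemma [3], the $k$-deck of an $n$-vertex graph determines the number of induced copies of every graph with at most $k$ vertices. Let $\beta(n)$ be the least $k$ such that no bipartite $n$-vertex graph has the same $k$-deck as a non-bipartite one.

**Previous results.** Manvel [7] proved in 1974 that $\beta(n)\le n-2$ for $n\ge6$. Unions of paths and cycles give a lower bound of about $n/2$ (Spinoza and West [8]). Groenland, Johnston, Scott and Tan [2, Section 6] asked for the threshold, and suggested that it should be possible to delete a linear number of vertices. To my knowledge, Manvel's bound has not been improved. For the smaller class of forests, Kostochka, Nahvi, West and Zirlin [5] showed that $k\ge\lfloor n/2\rfloor+1$ suffices for recognition when $n\ge6$.

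Spinoza and West conjectured that cards with just over $n/2$ vertices also determine connectedness (see [6]). The best known bound is $k\ge 9n/10$, which improves to about $0.893n$ for large $n$ [2].

**New results.**

**Theorem 1.** For $n\ge4$,
$$\lfloor n/2\rfloor+1\le\beta(n)\le \frac n2+O\Big(\frac n{\log\log n}\Big).$$

The upper bound follows immediately from a finer statement. The *odd girth* of a graph is the length of its shortest odd cycle.

**Theorem 2.** There is a constant $K$ such that the following holds for all large $n$. Let $G$ have $n$ vertices and odd girth $g$, and let
$$n\ge k\ge\min\{g,\ n-g+Kn/\log\log n\}.$$
Then no bipartite $n$-vertex graph has the same $k$-deck as $G$.

Up to the error term, this is sharp for every odd $g<n$. Indeed, the disjoint union $C_g+P_{n-g}$ and the path $P_n$ have the same $k$-deck whenever $k\le\min\{g-1,n-g+1\}$ [8].

**Theorem 3.** For all large $n$ and all $k$ with $0.66n\le k\le n$, the $k$-deck determines whether an $n$-vertex graph is connected.

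The exact value of $\beta(n)$ and the Spinoza–West conjecture remain open.

**Method.** In their work on trees, Kostochka, Nahvi, West and Zirlin [4] count maximal *vines*, which are balls around centres of long paths. A long path forces each vine to fit in a card, and an exclusion argument then recovers all the maximal vines. Their centres locate the path and its ends.

We apply this idea to a long odd cycle in an arbitrary graph. Small balls define an edge set $\Gamma$ that follows most of the cycle and has few vertices of odd degree. We pair up these vertices by an edge set $J$ so that $\Gamma+J$ has all degrees even and an odd number of edges. We choose $J$ so that it fits in a card together with balls around the paired vertices, wherever it is embedded. A second vine count transfers $J$ to any graph with the same deck, producing an odd cycle there.

**Notation.** $N_\rho[A]$ is the set of vertices within distance $\rho$ of $A$. Balls are induced subgraphs rooted at their centres. For an edge set $D$, let $V(D)$ be the set of incident vertices and $\partial D$ the set of vertices of odd degree. We call $D$ a *$T$-join* if $\partial D=T$. Sums of edge sets are taken modulo 2.

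## 2. Counting maximal vines

Fix a graph $F$, a set $T\subseteq V(F)$ and an integer $\rho\ge0$. An *embedding* $\varphi:F\to X$ is an injective homomorphism. Its *hull* is the subgraph of $X$ induced by $\varphi(V(F))\cup N_\rho[\varphi(T)]$, marked with $\varphi$. Isomorphisms of marked graphs must commute with the embeddings.

The next lemma adapts the vine count of [4]. The principle goes back to Greenwell and Hemminger [1], and a version for balls around induced subgraphs appears in [2].

**Lemma 4.** Let $G$ and $H$ be $n$-vertex graphs with the same $k$-deck. Suppose that $F$ and all its hulls in $G$ have fewer than $k$ vertices. Then $G$ and $H$ have the same multiset of hulls.

*Proof.* Call a marked graph $(Y,\psi)$ a *vine* if the hull of $\psi$ in $Y$ is all of $Y$. For an embedding $\varphi:F\to X$, its hull is the unique maximal vine of the form $(X[S],\varphi)$.

For a vine $\mathcal V$, let $s_X(\mathcal V)$ count the pairs $(S,\varphi)$ with $(X[S],\varphi)\cong\mathcal V$. Let $m_X(\mathcal V)$ count the embeddings with hull isomorphic to $\mathcal V$. By Kelly's lemma, $s_G$ and $s_H$ agree on vines with at most $k$ vertices.

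Any vine with more than $k$ vertices can be trimmed to a vine with exactly $k$: among the vertices outside $\psi(V(F))$, repeatedly delete one farthest from $\psi(T)$. Since $G$ has no $k$-vertex vine, all hulls in $H$ have fewer than $k$ vertices.

Finally,
$$s_X(\mathcal V)=m_X(\mathcal V)+\sum_{|\mathcal U|>|\mathcal V|}a(\mathcal V,\mathcal U)\,m_X(\mathcal U),$$
where $a(\mathcal V,\mathcal U)$ counts the induced subvines of $\mathcal U$ isomorphic to $\mathcal V$. Downward induction on $|\mathcal V|$ gives $m_G=m_H$. ∎

## 3. Graphs with large odd girth

In Sections 3–5, $G$ has $n$ vertices and a shortest odd cycle $Z$ of length $g$, and we assume
$$m:=n-g\le g-3.$$
Every odd closed walk has length at least $g$. Hence $Z$ is isometric: distances along $Z$ equal distances in $G$.

**Lemma 5.** Some vertex lies on every odd cycle of $G$.

*Proof.* The bipartite double cover of $G$ has vertex set $V(G)\times\{0,1\}$, with $(u,0)$ adjacent to $(v,1)$ whenever $uv\in E(G)$. The cycle $Z$ lifts to a $2g$-cycle $\tilde Z$, on which the two lifts of each vertex are antipodal. This cycle is also isometric, since a shortcut would yield an odd closed walk in $G$ shorter than $g$.

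Let $U$ be a component of $G-V(Z)$. It has fewer than $g$ vertices, so it is bipartite and lifts to two disjoint copies. Fix one copy $\tilde U$, and let $A_U$ be its set of neighbours on $\tilde Z$. Two vertices of $A_U$ are at distance at most $|U|+1<g$. Any three lie in a tree with $|U|+2$ edges, so their pairwise distances sum to at most $2(|U|+2)<2g$.

We claim that $A_U$ lies in an arc $I_U$ of length at most $|U|+1$. This is trivial if $|A_U|\le1$. Otherwise, let $I_U$ be the shorter arc between a farthest pair $a,b\in A_U$. Suppose $c\in A_U\setminus I_U$. By the bound on the sum of distances, one of the three arcs cut out by $a,b,c$ is longer than $g$. We may assume it joins $c$ to $a$. Then $d(a,c)=d(a,b)+d(b,c)$, contradicting the choice of $a,b$.

The arcs $I_U$ have at most $m<g$ interior vertices in total. Choose $v\in V(Z)$ with neither lift interior to any of them. Deleting the two lifts splits $\tilde Z$ into paths $\tilde Z_0$ and $\tilde Z_1$, and each $A_U$ meets at most one of these. Replacing $\tilde U$ by the other copy where necessary, we may assume that no $A_U$ meets $\tilde Z_1$.

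Now $\tilde Z_0$ and the chosen copies $\tilde U$ induce a copy of $G-v$ in the double cover. So $G-v$ is bipartite. ∎

Fix such a vertex $v$ and a 2-colouring of $G-v$. Form $G^*$ by splitting $v$ into two vertices, one for its neighbours of each colour. We identify $E(G^*)$ with $E(G)$. The graph $G^*$ is bipartite, and the odd cycles of $G$ are exactly the paths in $G^*$ between the two new vertices.

All these paths traverse the same sequence of blocks $B_1,\dots,B_t$ of $G^*$. Let $x_0,x_t$ be the new vertices, and let $x_i$ be the vertex shared by $B_i$ and $B_{i+1}$. Each $B_i$ is an edge or contains a cycle through $x_{i-1}$ and $x_i$, so $|B_i|\ge2d_{B_i}(x_{i-1},x_i)$. Summing gives $n+t\ge2g$, and hence $t\ge3$.

The rest of this component of $G^*$ consists of branches, each attached at a single vertex of $\bigcup B_i$. Assign each branch to one block containing its attachment vertex. This enlarges $B_i$ to a connected graph $Q_i$, called a *piece*.

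The pieces form a chain in $G^*$ and a ring in $G$, where $x_0=x_t$. Consecutive pieces share only the relevant $x_i$, and other pairs are disjoint. Their orders sum to at most $2n$. Each $Z\cap Q_i$ is an $x_{i-1}$–$x_i$ path.

## 4. Joins that leave room for balls

We first show that a join can be rerouted to use few vertices in a given union of balls.

**Lemma 6.** Let $D$ be an $S$-join in a graph $X$, and let $W=N_\rho[A]$ for some $A\subseteq V(X)$. Then $X$ has an $S$-join $D'$ with
$$|V(D')|\le|V(D)\setminus W|+2(\rho+1)(|A|+|S|).$$

*Proof.* Take a spanning forest $\Phi$ of $X[W]$ consisting of $|A|$ trees of depth at most $\rho$, rooted at the vertices of $A$. Extend it to a maximal forest in $\Phi\cup D$. Each component contains an even number of vertices of $S$, so this forest contains an $S$-join $D'$. Clearly $V(D')\setminus W\subseteq V(D)\setminus W$.

Contract each tree of $\Phi$. Then $D'\setminus\Phi$ becomes a forest with at most $|S|$ leaves. In any forest, $\sum_u\max\{\deg u-2,0\}$ is at most the number of leaves. So the contracted vertices have total degree at most $2|A|+|S|$.

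Let $Y$ consist of $S\cap W$ and the ends in $W$ of edges of $D'\setminus\Phi$. Then $|Y|\le2|A|+2|S|$. All leaves of $D'\cap\Phi$ lie in $Y$, so each vertex of $V(D')\cap W$ lies on the path from some vertex of $Y$ to its root. There are at most $(\rho+1)|Y|$ such vertices. ∎

**Lemma 7.** Let $D\subseteq E(G)$ and $T=\partial D$. Suppose that at most $q$ of the sets $T_i=\partial(D\cap Q_i)$ are nonempty. Then $G$ has a $T$-join $J$ with $|J|\equiv|D|\pmod2$ such that
$$|V(J)|+|N_\rho[A]|\le m+2q+32\rho(|T|+1)$$
for every $\rho\ge1$ and every $A\subseteq V(G)$ with $|A|\le|T|$.

*Proof.* Let $T^*$ be the set of odd-degree vertices of $D$ in $G^*$, so $|T^*|\le|T|+2$. Let $J$ be a $T^*$-join in $G^*$ with the fewest incident vertices. It is a $T$-join in $G$. Since $J+D$ has all degrees even in the bipartite graph $G^*$, we have $|J|\equiv|D|\pmod 2$.

Now fix $A$ and $\rho$, and work in $G^*$. Put $A^*=(A\setminus\{v\})\cup\{x_0,x_t\}$ and $W=N_\rho[A^*]$. For a subgraph or edge set $Y$, let $\omega(Y)=|V(Y)\setminus W|$. Then $\omega(G^*)\le n-|N_\rho[A]|$, where $N_\rho[A]$ is taken in $G$.

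*Claim.* Each $Q_i$ contains a $T_i$-join $D_i$ and an $x_{i-1}$–$x_i$ path $P_i$ with
$$\omega(D_i)+\omega(P_i)\le\omega(Q_i)+|T_i|.\tag{1}$$

If $T_i=\emptyset$, take $D_i=\emptyset$ and any path. Otherwise $|T_i|\ge2$. If $B_i$ is an edge, take that edge as $P_i$, and take $D_i=D\cap Q_i$.

In the remaining case, choose a cycle $C$ through $x_{i-1}$ and $x_i$. Span $Q_i$ by disjoint trees, one rooted at each vertex of $C$. Let $Y$ be the sum of the paths from the vertices of $T_i$ to their roots. Then $\partial Y$ differs from $T_i$ by an even set $S$ of these roots. Split $E(C)$ into two complementary $S$-joins $C'$ and $C''$.

Both $Y+C'$ and $Y+C''$ are $T_i$-joins. A vertex of $C$ is incident with both only if it is the root of a vertex of $T_i$. Hence
$$\omega(Y+C')+\omega(Y+C'')\le2\omega(Q_i)-\omega(C)+|T_i|.$$
The $\omega$-values of the two $x_{i-1}$–$x_i$ paths in $C$ sum to at most $\omega(C)+2$. Choosing the better join and the better path proves the claim.

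Let $D'$ be obtained from $D$ by replacing each $D\cap Q_i$ with $D_i$, and let $P=\bigcup P_i$. Then $D'$ is a $T^*$-join and $P$ is an $x_0$–$x_t$ path. When we sum (1), the double counting of the shared vertices $x_i$ in the $P_i$ cancels that in the $Q_i$. Since $\sum|T_i|\le|T|+2q$, we get
$$\omega(D')+\omega(P)\le n-|N_\rho[A]|+|T|+2q.$$

Apply Lemma 6 to $D'$ and to $P$. Every $T^*$-join has at least $|V(J)|$ vertices, and every $\{x_0,x_t\}$-join has at least $g$. Therefore
$$|V(J)|+g\le\omega(D')+\omega(P)+2(\rho+1)(3|T|+8).$$
The last two inequalities imply the lemma. ∎

## 5. Following the cycle by a local rule

Fix integers $R\ge s\ge2$. In any graph $X$, make the following definitions.

- A vertex $u$ is a *joint* if two vertices at distance exactly $s$ from $u$ lie in different components of $X[N_s[u]]-u$. Joints play the role of the vine centres of [4].
- A *link* is a pair of distinct joints $x,y$ with $d(x,y)\le s$ such that no shortest $x$–$y$ path has a joint as an internal vertex. Its *length* is $d(x,y)$. Its *interior* is the set of internal vertices of all these shortest paths.
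- A link is *clean* if each of its ends belongs to at most two links, and its interior is disjoint from the interior of every other link.

The clean links form a graph of maximum degree at most 2. Call its nontrivial components *strands*. The length of a strand is the sum of the lengths of its links.

Choose one shortest path for each clean link. This realises the strands as vertex-disjoint paths and cycles in $X$, so their lengths sum to at most $|V(X)|$. Let $\Gamma(X)$ be the edge set of the strands of length at least $R$, and put $T(X)=\partial\Gamma(X)$. Thus $T(X)$ consists of the ends of those strands of length at least $R$ that are paths. Neither $T(X)$ nor $|\Gamma(X)|$ depends on the choice of shortest paths.

**Lemma 8.** The ball of radius $5R$ at $u$ determines whether $u\in T(X)$. The multiset of all such balls determines $|T(X)|$ and $|\Gamma(X)|$.

*Proof.* The ball of radius $2s$ at a vertex $x$ determines the links at $x$, with their lengths and interiors. Any link that shares an end or an interior vertex with one of these has an end within distance $2s$ of $x$. So the ball of radius $4s$ determines the clean links at $x$.

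To decide whether a strand through $u$ has length at least $R$, it suffices to inspect the clean links at joints less than $R$ from $u$ along the strand. Hence the ball of radius $R+4s\le5R$ determines which links at $u$ contribute to $\Gamma(X)$. We have $u\in T(X)$ exactly when there is one such link. Summing the lengths of these links over all $u$ gives $2|\Gamma(X)|$. ∎

Call a piece of $G$ *small* if it has at most $s$ vertices. Let $\nu$ be the number of pieces that are not small.

**Lemma 9.** Suppose $2s+1<g$ and $R\le g$. For all but at most $(R+3)\nu$ indices $i$, the edge set $\Gamma(G)\cap Q_i$ is an $x_{i-1}$–$x_i$ path.

*Proof.* We work in $G$, with indices modulo $t$.

*Every $x_i$ is a joint.* The ball of radius $s$ at $x_i$ is bipartite, since an edge within a distance layer would give an odd closed walk of length at most $2s+1$. The two neighbours of $x_i$ on $Z$ are joined by the odd path $Z-x_i$ in the bipartite graph $G-x_i$. So any path between them avoiding $x_i$ closes an odd cycle through $x_i$, and cannot lie in the ball. The two vertices at distance $s$ from $x_i$ along $Z$ therefore lie in different components of the ball minus $x_i$.

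*A small piece $Q_i$ contains no joints other than $x_{i-1}$ and $x_i$.* Let $u$ be another vertex of $Q_i$. Since $V(Q_i)\subseteq N_{s-1}[u]$, every shortest path of length $s$ from $u$ passes through $x_{i-1}$ or $x_i$. These two vertices are connected in $B_i-u$, so $u$ is not a joint.

Let $Q_i$ be small. An $x_{i-1}$–$x_i$ path not contained in $Q_i$ goes round the ring, so its length is at least $g-(s-1)>s$. Hence $x_{i-1}x_i$ is a link, and all its shortest paths lie in $Q_i$. No other link has a shortest path using an edge of $Q_i$, since such paths have no internal joints.

Call $i$ *good* if $Q_{i-1},Q_i,Q_{i+1}$ are all small. By the previous paragraph, $x_{i-1}x_i$ is then clean. If $\nu=0$, these links form one strand of length $g\ge R$, and we are done. Otherwise, at most $3\nu$ indices are not good, and the good indices form at most $\nu$ cyclic intervals. The links of any interval with at least $R$ indices lie in a strand of length at least $R$. The other intervals contain at most $R\nu$ indices in total. ∎

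## 6. Proofs of Theorems 1 and 2

We use an averaging fact. Suppose positive integers $a_j$ have sum at most $\Sigma$. If $u$ is a positive integer and $w>u$, then some integer $r\in[u,w]$ satisfies
$$r\cdot|\{j:a_j\ge r\}|\le\frac{\Sigma}{\log(w/u)}.\tag{2}$$
This holds because $\sum_{r\ge1}|\{j:a_j\ge r\}|\le\Sigma$, while $\sum_{u\le r\le w}1/r\ge\log(w/u)$.

**Proof of Theorem 2.** Let $H$ have the same $k$-deck as $G$. If $k\ge g$, a card contains an odd cycle and we are done. So assume $g>k\ge m+Kn/\log\log n$, where $m=n-g$. For large $n$ this gives $m\le g-3$, so Sections 3–5 apply.

*Choosing the scales.* Apply (2) to the orders of the pieces to find $s\in[2,\sqrt n]$ with $s\nu=O(n/\log n)$. This fixes the strands of $G$. Apply (2) to their lengths to find $R\in[s,s\sqrt{\log n}]$ such that $T:=T(G)$ satisfies
$$R|T|\le\frac{4n}{\log\log n}.$$
Put $\rho=5R$, so $\rho\le5\sqrt{n\log n}$. Since $g>n/2$, Lemma 9 applies for large $n$.

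*First vine count.* As $Z$ is isometric, every ball of radius $\rho$ in $G$ has at most $m+4\rho+1<k$ vertices. By Lemma 4, applied to a single marked vertex, $G$ and $H$ have the same multiset of such balls. Lemma 8 gives
$$|T(H)|=|T|,\qquad|\Gamma(H)|=|\Gamma(G)|.\tag{3}$$

*Second vine count.* Let $D=\Gamma(G)+E(Z)$, so $\partial D=T$. By Lemma 9, we have $\partial(D\cap Q_i)=\emptyset$ for all but at most
$$q=(R+3)\nu=O(n/\sqrt{\log n})$$
indices. Let $J$ be the $T$-join given by Lemma 7. Regard it as a graph $F$ on $V(J)$ with distinguished set $T$ (possibly $F$ is empty).

Apply the bound in Lemma 7 with $A=\varphi(T)$. It shows that the hull of every embedding $\varphi:F\to G$ has at most
$$m+2q+32\rho(|T|+1)=m+O(n/\log\log n)$$
vertices. This is less than $k$ if $K$ is a sufficiently large absolute constant.

By Lemma 4, some embedding $\psi:F\to H$ has the same hull as the inclusion $F\to G$. For each $u\in T$, the balls of radius $\rho$ at $u$ in $G$ and at $\psi(u)$ in $H$ are then isomorphic. Lemma 8 gives $\psi(T)\subseteq T(H)$, and (3) forces equality.

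Thus $\Gamma(H)+\psi(J)$ has all degrees even. Modulo 2, its number of edges is
$$|\Gamma(H)|+|J|\equiv|\Gamma(G)|+|D|\equiv g\equiv1.$$
It decomposes into cycles, at least one of which is odd. So $H$ is not bipartite. ∎

**Proof of Theorem 1.** The upper bound follows from Theorem 2, since a minimum of two numbers is at most their average.

For the lower bound, we use a variant of the familiar twist relating a prism to a Möbius ladder. Let $r=\lfloor(n-1)/2\rfloor$. Take the ladder with rails $a_1\dots a_r$ and $b_1\dots b_r$ and rungs $a_ib_i$. Add a path $S$ on $n-2r\in\{1,2\}$ new vertices, and join its first vertex to $a_1$. Join its last vertex to $a_r$ to obtain $G_1$, or to $b_r$ to obtain $G_2$. Exactly one of these graphs is bipartite.

Transform each set of $\lfloor n/2\rfloor$ vertices as follows.

- If it omits the last vertex of $S$, leave it unchanged.
- If it contains the last vertex of $S$ but not the first, interchange $a_i$ and $b_i$ for every $i$.
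- If it contains all of $S$, it has only $r-1$ ladder vertices, so it avoids both ends of some rung. Interchange $a_i$ and $b_i$ beyond the first such rung.

This is a bijection, and it carries each card of $G_1$ to an isomorphic card of $G_2$. So $\beta(n)>\lfloor n/2\rfloor$. ∎

## 7. Connectedness

We prove Theorem 3. By Kelly's lemma, we may take $k=\lceil0.66n\rceil$. Suppose that a connected graph $G$ and a disconnected graph $H$ have the same $k$-deck. Then $H$ has a component with at least $k$ vertices. Let $c\le n-k$ be the order of another component.

Let $\mathcal A(X)$ be the family of $c$-sets inducing connected subgraphs of $X$. Let $d(A)$ be the number of vertices outside $A$ with a neighbour in $A$. As observed in [2], Kelly's lemma determines $\sum_A\binom{d(A)}j$ for $j\le k-c$. Hence every polynomial $p$ of degree at most $k-c$ satisfies
$$\sum_{A\in\mathcal A(G)}p(d(A))=\sum_{A\in\mathcal A(H)}p(d(A)).\tag{4}$$
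The value $d(A)=0$ occurs in $H$ but not in $G$. We construct a polynomial that detects this.

**Step 1: a weighted count.** For $X\in\{G,H\}$,
$$\sum_{A\in\mathcal A(X)}\binom{c+d(A)}c^{-1}\le n.\tag{5}$$
We use the random-order proof of Bollobás's set-pair inequality. Order the vertices at random, and call $A$ *early* if all its vertices precede all its outside neighbours. The summand is the probability that $A$ is early. If two distinct members of $\mathcal A(X)$ intersect, each contains an outside neighbour of the other, so they cannot both be early. Thus the early sets are disjoint, which proves (5).

**Step 2: bounding the range.** Let $L_G=\max_{A\in\mathcal A(G)}d(A)$. In $H$ we always have $d(A)\le n-2c$, since each component has at most $n-c$ vertices. Put $L=\min\{L_G,n-2c\}\ge1$. We claim that
$$cL\le0.108n^2,\qquad\text{and}\qquad c+L\ge k\ \Longrightarrow\ L\ge0.4n>c.\tag{6}$$
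If $c\le0.15n$, this is immediate from $L\le n-2c$.

Suppose $c>0.15n$, and put $j=\min\{\lfloor L_G/2\rfloor,n-k,k-c\}$. Then $G$ contains a tree with $c+2j$ vertices and at least $2j$ leaves. Since $G$ is connected, we can grow it to a tree with $k+j$ vertices without decreasing the number of leaves. Deleting any $j$ leaves gives a connected $k$-set. The graph $H$ has at most $\binom{n-c}k$ connected $k$-sets, so
$$\frac{4^j}{n+1}\le\binom{2j}j\le\binom{n-c}k\le\frac{6^{n-c}}{5^k}.$$
Since $\log_26-0.66\log_25<1.0525$, for large $n$ we obtain
$$2j+1\le1.053n-2.58c.$$
The right side is less than both $2(n-k)$ and $2(k-c)$. Hence $j=\lfloor L_G/2\rfloor$ and $L\le1.053n-2.58c$. It follows that $cL\le1.053^2n^2/10.32<0.108n^2$. Also, $c+L\ge k$ forces $c<n/4$ and so $L\ge0.4n$. This proves (6).

**Step 3: the polynomial.** Put $y=\lfloor n/2000\rfloor$ and $\eta=1.01^{-y}$. We find a polynomial $p$ of degree at most $k-c-1$ with
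$$p(0)=1,\qquad\binom{c+d}c|p(d)|\le2n^2\eta\quad(d=1,\dots,L).\tag{7}$$
If $c+L<k$, take $p(d)=\prod_{i=1}^L(1-d/i)$.

Otherwise, let $h=c+L\le n$ and $w_x=(x+1)(h-x)$, so that $w_{-1}=w_h=0$. On real functions on $\{0,\dots,h\}$, consider the symmetric operator
$$(\mathcal Lf)(x)=w_x\big(f(x)-f(x+1)\big)+w_{x-1}\big(f(x)-f(x-1)\big).$$
It sends $x^j$ to $j(j+1)x^j$ plus terms of lower degree. So it has an orthonormal eigenbasis $f_0,\dots,f_h$, where $f_j$ is a polynomial of degree $j$ with eigenvalue $j(j+1)$. These are the discrete Chebyshev polynomials.

By (6), we have $c+y\le h$ and
$$w_x\le cL+yn\le M:=0.1085n^2\qquad(0\le x<c+y).$$
For $j\ge k$, the eigenvalue of $f_j$ is at least $0.4356n^2>4.01M$. The eigenvalue equation therefore gives
$$|f_j(x+1)|\ge2.01|f_j(x)|-|f_j(x-1)|\qquad(0\le x<c+y),$$
with the last term omitted at $x=0$. By induction, $|f_j(x+1)|\ge1.01|f_j(x)|$ throughout this range. Since $|f_j(c+y)|\le1$, we conclude that $|f_j(x)|\le\eta$ whenever $x\le c$ and $j\ge k$.

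Let $\Pi=I-\sum_{j\ge k}f_jf_j^{\mathsf T}$ be the orthogonal projection onto the polynomials of degree less than $k$. In columns $0,\dots,c$, its entries differ from those of $I$ by at most $n\eta$. For large $n$ we have $n^2\eta\le1/2$. So the submatrix of $\Pi$ indexed by $\{0,\dots,c\}$ has an inverse of $\ell_\infty$ operator norm at most 2.

Hence there is a vector $u$, supported on $\{0,\dots,c\}$ and with $\|u\|_\infty\le2$, such that $\Psi=\Pi u$ vanishes at $0,\dots,c-1$ and equals 1 at $c$. For $c<x\le h$ we have $|\Psi(x)|\le2n^2\eta$. Writing $\Psi(x)=\binom xc\,p(x-c)$ gives (7).

**Step 4: fixing the sign.** Factor $p(d)=\prod_i(1-\alpha_id)$ over $\mathbb C$, and replace each $\alpha_i$ by its nearest point in the real interval $[1/L,1]$. This does not increase $|1/d-\alpha_i|$ for $1\le d\le L$, so (7) still holds. The new polynomial has constant sign on $d>L$. Multiplying it by $1-d/L$ reverses that sign, preserves (7), and keeps the degree at most $k-c$. We may therefore choose the sign.

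If $L=L_G$, values $d(A)>L$ occur only in $H$, and we choose the positive sign. Otherwise they occur only in $G$, and we choose the negative sign. In both cases, (5) and (7) show that the left side of (4) is at most $2n^3\eta$, while the right side is at least $1-2n^3\eta$. This is impossible for large $n$. ∎
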